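\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bg}{\mathbf{G}}
\allowdisplaybreaks

\begin{document}

\title{Multi-Message Private Information Retrieval:\\
Short Proofs of the Capacity Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-message private information retrieval (MPIR), a user downloads $P$ out of $M$ messages from $N$ replicated databases, and no single database may learn which ones. Banawan and Ulukus found the sum capacity for $P\geq\frac M2$. For $P\leq\frac M2$ they gave lower and upper bounds that coincide when $P$ divides $M$. We give short, self-contained proofs of both theorems, with zero error, perfect privacy and an arbitrary base field. For $P\geq\frac M2$, the scheme sends $N$ shifts of one random index vector and uses $N$ symbols per message. For $P\leq\frac M2$, the scheme deals out the elements of a fixed set at random as coefficients. Privacy holds because every database sees a random list of distinct elements, and decodability holds because one determinant is nonzero. No desired symbol is used as side information, so there is no decoding order to construct. A single entropy inequality gives the converse in both cases.
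\end{abstract}

\section{Introduction}

Private information retrieval (PIR) lets a user read from replicated, non-communicating databases without disclosing what is being read \cite{Chor}. When the messages are long, the cost that matters is the download, and the capacity is the largest number of desired symbols obtainable per downloaded symbol. Sun and Jafar \cite{SJ} found the capacity for one desired message. Tian, Sun and Chen \cite{TSC} later attained it with short messages, using queries that are vectors of indices modulo $N$.

Banawan and Ulukus \cite{BU} studied the retrieval of $P$ messages at once. For $P\geq\frac M2$, they attain the capacity with a two-round MDS-coded scheme on $N^2$ symbols per message, using random permutations of the symbols and of the code coordinates. The same rate and message length appear in \cite{PMFR}. For $P\leq\frac M2$, they download sums of message symbols, and a linear recurrence prescribes how many sums of each size are needed.

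The second scheme has since been developed in several ways. Heidarzadeh, Wang and Sprintson \cite{HWS} describe it more compactly and optimize over the nonnegative solutions of the recurrence, which improves the rate for some parameters. Issa and Heidarzadeh \cite{IH} extend this approach to restricted families of demands. In these schemes a sum may contain several desired symbols. One of them is new, and the others must have been decoded already from other databases. A full analysis must therefore show that enough such symbols are available at the right time, and that no database is asked for the same symbol twice. These requirements appear as explicit systems of constraints in \cite[Theorem~1]{IH}. Wang, Heidarzadeh and Sprintson \cite{WHS} instead solve for the desired symbols jointly. They download at most one combination per database, which requires $N\equiv1\pmod P$, and they verify privacy by computing the probability of each query support.

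In this paper, we prove both theorems of \cite{BU} for all parameters without these steps. For $P\geq\frac M2$, we combine the MDS mixing of \cite{BU} with shifted queries in the style of \cite{Chor,TSC}. If one database supplies all of the side information, then every query can simply be a uniform vector. For $P\leq\frac M2$, we keep the recurrence and the cancellation of undesired messages from \cite{BU}. The new step is to fill a public list of sums with a random ordering of a fixed set of coefficients. The set is chosen so that \emph{every} ordering is decodable. Hence no query has to be rejected or adjusted, and privacy follows from the ordering being uniform. The set itself is a known device from the construction of superregular matrices \cite{ANP}, and the link between generic determinants and matchings goes back to Edmonds \cite{Edmonds}. Our converse is the recursion of \cite{SJ}, as applied to dependent or overlapping demands in \cite{CWJ,IH}, condensed into one inequality. We claim no new idea for that part. No result of these papers is assumed below.

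\section{Problem Formulation}

We use the model of \cite{BU} and write $[M]=\{1,\dots,M\}$. Each of $N$ databases stores the messages $W_1,\dots,W_M$, which are independent and uniform on $\F_q^L$. The $\ell$th symbol of $W_i$ is $w_i(\ell)$, and $W_\cs=(W_i)_{i\in\cs}$. Entropies are in $q$-ary units.

The user wants $W_\cp$ for a set $\cp\subseteq[M]$ of size $P\geq1$. It draws queries $Q_{1:N}^{[\cp]}$ independently of the messages and sends $Q_n^{[\cp]}$ to database $n$. The database returns an answer $A_n^{[\cp]}$, which is a fixed function of the query it received and the messages. A scheme must satisfy two constraints.
\begin{enumerate}
\item \emph{Privacy:} For each $n$, the distribution of $Q_n^{[\cp]}$ does not depend on $\cp$.
\item \emph{Reliability:} For each $\cp$, we have $H\big(W_\cp\mid A_{1:N}^{[\cp]},Q_{1:N}^{[\cp]}\big)=0$.
\end{enumerate}
The sum rate of a scheme is
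\begin{align}
R_s=\frac{PL}{\sum_{n=1}^N H\big(A_n^{[\cp]}\big)},
\end{align}
and the sum capacity $C_s^P$ is its supremum over all schemes and message lengths.

A block of $t$ symbols of $\F_q$ can be read as one symbol of $\F_{q^t}$, and this does not change the rate. We may therefore build schemes over any finite extension of $\F_q$. In the constructions, $L$ and the download are counted in symbols of that extension. A scheme that always downloads $d$ symbols has rate at least $PL/d$.

\section{Main Results and Discussions}

The following statements are Theorem~1, Theorem~2 and Corollary~3 of \cite{BU}. We prove them for every $q$.

\begin{theorem}\label{thm1}
If $P\geq\frac M2$, then
\begin{align}\label{cap1}
C_s^P=\frac{1}{1+\frac{M-P}{PN}}.
\end{align}
\end{theorem}

The scheme for Theorem~\ref{thm1} is in Section~\ref{sec:ach1}, and the converse is in Section~\ref{sec:conv}.

For the second theorem, let $N\geq2$ and put
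\begin{align}\label{roots}
r_i=\frac{\omega_i}{N^{1/P}-\omega_i},\qquad \omega_i=e^{2\pi\sqrt{-1}\,(i-1)/P},\qquad i=1,\dots,P.
\end{align}
The numbers $1/r_i$ are distinct and nonzero, and they satisfy $(1+1/r_i)^P=N$. Let $\gamma_1,\dots,\gamma_P$ be the unique solution of the Vandermonde system
\begin{align}\label{gammas}
\sum_{i=1}^P\gamma_ir_i^{-P}=(N-1)^{M-P},\qquad \sum_{i=1}^P\gamma_ir_i^{-k}=0,\quad k=1,\dots,P-1.
\end{align}

\begin{theorem}\label{thm2}
Let $N\geq2$ and $K=\lfloor M/P\rfloor$. For all $P\leq M$, and in particular for $P\leq\frac M2$, we have $\underline R_s\leq C_s^P\leq\bar R_s$, where
\begin{align}
\bar R_s&=\left(\sum_{t=0}^{K-1}\frac1{N^t}+\left(\frac MP-K\right)\frac1{N^K}\right)^{-1},\label{upper}\\
\underline R_s&=\frac{\sum_{i=1}^P\gamma_ir_i^{M-P}\big[(1+1/r_i)^M-(1+1/r_i)^{M-P}\big]}{\sum_{i=1}^P\gamma_ir_i^{M-P}\big[(1+1/r_i)^M-1\big]}.\label{lower}
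\end{align}
\end{theorem}

The lower bound is proved in Section~\ref{sec:ach2}, where the denominator of \eqref{lower} is also shown to be positive. The upper bound is proved in Section~\ref{sec:conv}.

\begin{corollary}\label{cor}
If $N\geq2$ and $P$ divides $M$, then
\begin{align}\label{cap2}
\underline R_s=C_s^P=\bar R_s=\frac{1-1/N}{1-N^{-M/P}}.
\end{align}
\end{corollary}

\begin{proof}
Here $(1+1/r_i)^M=N^K$ and $(1+1/r_i)^{M-P}=N^{K-1}$ for every $i$. Thus \eqref{lower} reduces to $(N^K-N^{K-1})/(N^K-1)$. Summing the geometric series in \eqref{upper} gives the same value.
\end{proof}

It is also reported in \cite{BU} that the gap between the two bounds is at most about $0.0082$. That is a numerical observation, separate from the theorems, and we do not revisit it.

\section{Achievability Proof for the Case $P\geq\frac M2$}\label{sec:ach1}

\subsection{Motivating Example: $M=3$, $P=2$, $N=2$}

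Let the messages $a,b,c$ consist of two symbols of $\F_5$ each, indexed modulo $2$, and suppose that $a$ and $b$ are desired. The user draws independent uniform bits $i,j,k$ and downloads
\begin{center}
\begin{tabular}{|c|c|}
\hline
Database 1 & Database 2\\ \hline
$a_i,\ b_j,\ c_k$ & $a_{i+1}+b_{j+1}+c_k,\quad a_{i+1}+2b_{j+1}+3c_k$\\ \hline
\end{tabular}
\end{center}
Each database sees three independent uniform bits. Removing $c_k$ from the second answer yields $a_{i+1}$ and $b_{j+1}$, so the rate is $\frac45$.

\subsection{General Achievable Scheme}

Work over a field with at least $M$ elements. Fix a public $P\times M$ Vandermonde matrix $\bg$ with distinct nodes, so that any $P$ of its columns are independent. Let $L=N$, and index the symbols of each message by $\mathbb Z_N$. For $v\in\mathbb Z_N^M$, put $x(v)=(w_1(v_1),\dots,w_M(v_M))^T$.
\begin{enumerate}
\item \emph{Queries:} The user draws $u$ uniformly from $\mathbb Z_N^M$ and sends $Q_n=u+(n-1)\mathbf 1_\cp$ to database $n$, where $\mathbf 1_\cp$ is the indicator vector of $\cp$.
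\item \emph{Answers:} Database 1 returns the $M$ symbols $x(Q_1)$. Each database $n\geq2$ returns the $P$ symbols $\bg\,x(Q_n)$.
\end{enumerate}

\subsection{Decodability, Privacy, and the Achievable Rate}

The vectors $x(Q_n)$ and $x(Q_1)$ agree outside $\cp$. Since the columns of $\bg$ indexed by $\cp$ are independent, $\bg\,x(Q_n)$ determines the remaining $P$ entries of $x(Q_n)$. The user thus learns $w_i(u_i+n-1)$ for all $i\in\cp$ and $n\in[N]$, which is all of $W_\cp$.

Each $Q_n$ is uniform on $\mathbb Z_N^M$ whatever $\cp$ is, so the scheme is private. It downloads $M+(N-1)P$ symbols to obtain $PN$ desired symbols, which gives the rate in \eqref{cap1}.

\section{Achievability Proof for the Case $P\leq\frac M2$}\label{sec:ach2}

For a nonempty set $\ct\subseteq[M]$, a \emph{sum of type $\ct$} is a linear combination
\begin{align}
\sum_{i\in\ct}\sum_{\ell=1}^L c_{i,\ell}\,w_i(\ell)
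\end{align}
with all coefficients $c_{i,\ell}$ nonzero. Every database will return $\alpha_{|\ct|}$ sums of each type $\ct$, and its query will consist of their coefficients.

\subsection{Motivating Example: $M=4$, $P=2$, $N=2$}

Take $(\alpha_1,\dots,\alpha_4)=(2,1,0,1)$ and $L=10$. Let the messages be $a,b,c,d$, with $a$ and $b$ desired. In the table, $a_t$ denotes a linear combination of all ten symbols of $a$, with a new coefficient vector for each $t$, and similarly for $b,c,d$.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Database 1 & Database 2\\ \hline
$a_1,\ a_2,\ b_1,\ b_2,\ c_1,\ c_2,\ d_1,\ d_2$ & $a_7,\ a_8,\ b_7,\ b_8,\ c_4,\ c_5,\ d_4,\ d_5$\\ \hline
$a_3+b_3,\quad a_4+c_4,\quad a_5+d_4$ & $a_9+b_9,\quad a_{10}+c_1,\quad a_{11}+d_1$\\
$b_4+c_5,\quad b_5+d_5,\quad c_3+d_3$ & $b_{10}+c_2,\quad b_{11}+d_2,\quad c_6+d_6$\\ \hline
$a_6+b_6+c_6+d_6$ & $a_{12}+b_{12}+c_3+d_3$\\ \hline
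\end{tabular}
\end{center}
Both columns have the same pattern, and neither repeats a coefficient vector. Cancelling $c$ and $d$ leaves eight equations in $a$, eight in $b$, and four in both. If two of the last four are counted for $a$ and two for $b$, then each message has ten equations for its ten symbols. For generic coefficients the user can solve all twenty together, and the rate is $\frac{20}{30}=\frac23$.

\subsection{Calculation of the Number of Sums}

Define $\alpha_k=\sum_{i=1}^P\gamma_ir_i^{M-P-k}$ for $k\in[M]$. The binomial theorem and the identity $(1+1/r_i)^P=N$ give
\begin{align}\label{rec}
\sum_{j=1}^P\binom Pj\alpha_{k+j}=(N-1)\,\alpha_k,\qquad k=1,\dots,M-P.
\end{align}
By \eqref{gammas}, the last $P$ values are $0,\dots,0,(N-1)^{M-P}$. Running \eqref{rec} downwards then shows that all the $\alpha_k$ are nonnegative rationals. Put
\begin{align}
D=\sum_{k=1}^M\binom Mk\alpha_k,\qquad U=\sum_{k=1}^{M-P}\binom{M-P}k\alpha_k.
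\end{align}
By the binomial theorem again, $D$ is the denominator of \eqref{lower} and $D-U$ is its numerator. Also $D>U\geq0$, since $\alpha_M>0$. It remains to achieve the rate $(D-U)/D$.

Scaling all the $\alpha_k$ by a positive constant preserves \eqref{rec} and this ratio. We may therefore assume that they are integer multiples of $P!$. Then each database returns $D$ sums, of which $U$ involve no desired message. We set
\begin{align}\label{length}
L=N(D-U)/P.
\end{align}

\subsection{Choice of the Coefficients}

The next lemma supplies coefficients that are generic in every arrangement. Exponents of this form are used for a similar purpose in \cite{ANP}.

\begin{lemma}\label{pool}
For every $m\geq1$, some finite extension of $\F_q$ contains a set $\cx$ of $m$ nonzero elements with the following property. A square matrix is invertible whenever its nonzero entries are pairwise distinct elements of $\cx$ and its diagonal contains no zero.
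\end{lemma}

\begin{proof}
Take $\xi$ of degree $2^m$ over $\F_q$, so that the powers $\xi^e$ with $0\leq e<2^m$ are linearly independent over $\F_q$. Let $\cx=\{\xi^{2^t}:0\leq t<m\}$. In the permutation expansion of the determinant, each nonzero term is $\pm\xi^e$ with $e<2^m$. The binary digits of $e$ identify the entries that were multiplied, so different terms have different exponents and cannot cancel. The diagonal gives at least one nonzero term.
\end{proof}

\subsection{General Achievable Scheme}

Fix a public ordered list containing $\alpha_{|\ct|}$ sums of each type $\ct$, with the coefficients left blank. Each database has its own copy of the list. Let $m$ be the total number of blanks in the $N$ copies, and take $\cx$ from Lemma~\ref{pool}. None of this depends on $\cp$. The user proceeds as follows.
\begin{enumerate}
\item \emph{Pairing:} Consider a database $n$ and a nonempty set $\cs\subseteq[M]\setminus\cp$. The sums at database $n$ of the types $\cs\cup\cj$, where $\emptyset\neq\cj\subseteq\cp$, number $\sum_{j=1}^P\binom Pj\alpha_{|\cs|+j}$. The sums of type $\cs$ at the other databases number $(N-1)\alpha_{|\cs|}$. These counts are equal by \eqref{rec}. Fix a bijection from the first collection to the second, and call the image of a sum its \emph{partner}.
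\item \emph{Dealing:} Fill the $m$ blanks with a uniformly random ordering of $\cx$.
\item \emph{Copying:} In each sum that has a partner, overwrite the coefficients of the undesired messages with those of the partner.
\end{enumerate}
Each database receives its filled list and returns the values of the $D$ sums.

\subsection{Decodability, Privacy, and the Achievable Rate}

For privacy, fix $\cp$ and a database $n$. Each coefficient sent to it was dealt either to its own blank or to a blank in a partner. The partners of its sums are distinct and lie at other databases. Its query therefore reads the random ordering of $\cx$ at fixed, pairwise distinct positions. Hence the query is a uniformly random list of distinct elements of $\cx$, of a fixed length, whatever $\cp$ is.

For decodability, take the $N(D-U)=PL$ sums that involve a desired message, and subtract from each its partner if it has one. This gives $PL$ equations in the $PL$ desired symbols. A sum of type $\ct$ yields an equation in which exactly the symbols of $W_{\ct\cap\cp}$ appear. Coefficients of desired messages were never overwritten, so the nonzero entries of this system are pairwise distinct elements of $\cx$.

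For each type $\ct$, divide its equations equally among the messages in $\ct\cap\cp$. This is possible because $P!$ divides $\alpha_{|\ct|}$. By symmetry, every desired message receives the same number of equations, namely $L$. Match the equations received by $W_i$ with its $L$ symbols in any order, and list the equations in the order of their matched symbols. The matrix of the system now has no zero on its diagonal, so it is invertible by Lemma~\ref{pool}.

The download is $ND$ symbols. By \eqref{length}, the scheme achieves $PL/(ND)=(D-U)/D=\underline R_s$. This proves the lower bound in Theorem~\ref{thm2}.

\begin{remark}
The scheme works for any nonzero, nonnegative rational solution of \eqref{rec}, so it also attains the optimized rates of \cite{HWS}. Nonnegative real solutions are limits of such solutions: approximate the last $P$ values and run \eqref{rec} downwards. The solution $\alpha_k=(N^{1/P}-1)^k$ has $D=N^{M/P}-1$ and $U=N^{M/P-1}-1$. Hence the right side of \eqref{cap2} is a lower bound on $C_s^P$ even when $P$ does not divide $M$.
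\end{remark}

\section{Converse Proof}\label{sec:conv}

Fix any scheme, with any $N\geq1$. For $\cs\subseteq[M]$, define
\begin{align}
h(\cs)=\sum_{n=1}^N H\big(A_n^{[\cp]}\mid Q_n^{[\cp]},W_\cs\big).
\end{align}
This quantity does not depend on $\cp$. Indeed, each query has a distribution free of $\cp$ and is independent of the messages, and the answer is a fixed function of the two.

\begin{lemma}\label{step}
For all $\cs,\cp\subseteq[M]$ with $|\cp|=P$,
\begin{align}
h(\cs)\geq|\cp\setminus\cs|\,L+\frac1N\,h(\cs\cup\cp).
\end{align}
\end{lemma}

\begin{proof}
Evaluate both values of $h$ with the demand $\cp$. Drop the superscripts and write $Q=Q_{1:N}$. The messages are independent of $Q$, and $A_n$ is a function of $Q_n$ and the messages. Thus we may replace $Q_n$ by $Q$ in the definition of $h$. Then
\begin{align}
h(\cs)&\geq H(A_{1:N}\mid Q,W_\cs)\label{c1}\\
&=H(W_\cp,A_{1:N}\mid Q,W_\cs)\label{c2}\\
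&=|\cp\setminus\cs|\,L+H(A_{1:N}\mid Q,W_{\cs\cup\cp})\label{c3}\\
&\geq|\cp\setminus\cs|\,L+\frac1N\,h(\cs\cup\cp),\label{c4}
\end{align}
where \eqref{c1} is subadditivity, \eqref{c2} is reliability, and \eqref{c3} uses the chain rule and independence. Finally, \eqref{c4} holds because a joint entropy is at least each of its $N$ marginal entropies, and hence at least their average.
\end{proof}

Let $K=\lfloor M/P\rfloor$, and let $\cs_t$ consist of the first $\min(tP,M)$ indices. For $t=0,\dots,K$, apply Lemma~\ref{step} with $\cs=\cs_t$, taking for $\cp$ the last $P$ elements of $\cs_{t+1}$. Then $\cs_t\cup\cp=\cs_{t+1}$. The number of new indices is $P$ for $t<K$, and $M-KP$ for $t=K$. Chaining these inequalities and using $h\geq0$, we obtain, for every demand $\cp$,
\begin{align}
\sum_{n=1}^NH\big(A_n^{[\cp]}\big)\geq h(\emptyset)\geq PL\sum_{t=0}^{K-1}\frac1{N^t}+\frac{(M-KP)L}{N^K}=\frac{PL}{\bar R_s}.
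\end{align}
This is the upper bound in Theorem~\ref{thm2}. When $P\leq M\leq2P$, the right side equals $PL+(M-P)L/N$, which is the converse of Theorem~\ref{thm1}. Both theorems are now proved.

\section{Conclusions}

We gave short proofs of the capacity results of \cite{BU}. The first scheme needs one random vector and reduces the message length from $N^2$ to $N$ symbols. The second replaces successive decoding of the desired symbols by one invertible linear system. Its cost is a very large extension field. This does not affect the capacity, but the addition-only schemes of \cite{BU,HWS} and the short-message scheme of \cite{WHS} remain better suited to implementation. Our arguments do not close the gap between the bounds when $\frac MP>2$ is not an integer.

\end{document}
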